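\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cli}{\textsc{Maximum Clique}\xspace}
\newcommand{\mis}{\textsc{Maximum Independent Set}\xspace}
\newcommand{\tsat}{\textsc{3-SAT}\xspace}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Maximum Clique in Intersection Graphs of Unit Disks\\ and Rectangles: A Short Hardness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that \cli is APX-hard, and unlikely to have a subexponential-time approximation scheme, in intersection graphs of unit disks and axis-parallel rectangles [Bonnet, Grelier, and Miltzow '20].
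Given any graph $H$, we place one disk per vertex, and one disk and one rectangle per edge, so that the clique number is exactly $\alpha(H)+|E(H)|$.
The weighted form of this identity, applied to a textbook reduction from \tsat, yields the whole theorem.

The argument needs neither the expanders and intermediate problems of the original proof, nor the Hamiltonian cubic graphs and edge labelings of a later one [Espenant, Keil, and Mondal '23].
It also lowers the inapproximability threshold from $4448/4449$ to $103/104$, and its running-time lower bound only assumes the Satisfiability Hypothesis.
\end{abstract}

\section{Introduction}

The \emph{intersection graph} of a family of objects has a vertex for each object and an edge for each pair of objects with a common point.
In such a graph, \cli asks for a largest subfamily of pairwise intersecting objects.
This takes polynomial time for unit disks~\cite{Clark90} and for axis-parallel rectangles~\cite{Imai83}.
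For disks of arbitrary radii there are an approximation scheme and a subexponential algorithm~\cite{Bonamy21}, while NP-hardness is, to our knowledge, still open.

Bonnet, Grelier, and Miltzow~\cite{BGM20} discovered that mixing the two tractable families makes the problem hard.
Their main theorem says that \cli is NP-hard and APX-hard for unit disks and axis-parallel rectangles.
It also gives an explicit $c<1$ such that, under the Exponential-Time Hypothesis (ETH), no $c$-approximation runs in time $2^{N^{1-\delta}}$ on $N$ objects, for any $\delta>0$.
This theorem is our subject; we do not revisit their algorithms for translates and homothets.

We know of two earlier proofs of hardness.
The one in~\cite{BGM20} starts from a gap version of \tsat with bounded occurrences and composes five reductions.
It passes through three variants of \textsc{Not-All-Equal SAT}, the first reached with an expander, and then through a purpose-built problem, \textsc{Max Interval Permutation Avoidance}.
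The second proof, by Espenant, Keil, and Mondal~\cite{EKM23}, shows that the ratio $4448/4449$ is NP-hard to achieve.
It starts from a gap theorem for \mis in cubic graphs~\cite{Chlebik06} and makes the graph Hamiltonian by inserting gadgets~\cite{Fleischner10}.
It then orients and labels the edges so that each vertex has two equally oriented edges with consecutive labels.
The objects are placed according to this labeling.

\paragraph*{A co-2-subdivision with harmless extra non-edges}

Poljak~\cite{Poljak74} observed that subdividing every edge of a graph $H$ twice increases its independence number by exactly $|E(H)|$.
A standard way to prove that \cli is hard is therefore to represent the complement of this 2-subdivision.
The natural attempt uses a rectangle for each vertex and two disjoint disks for each edge.
A rectangle then has to miss as many prescribed disks as its vertex has neighbors, although only two of its corners can be placed freely.
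This obstacle is pointed out in~\cite{BGM20}, and the labeling of~\cite{EKM23} gets around it for Hamiltonian cubic graphs.

We assign the shapes differently.
Each vertex $i$ becomes a \emph{disk} $B_i$.
The two vertices subdividing an edge $ij$, with $i<j$, become a \emph{disk} $A_i$ and a \emph{rectangle} $R_{ij}$.
The disk $A_i$ depends only on $i$, so the edges leaving $i$ all use copies of the same disk.
Now a rectangle has only two distinct disks to miss, whatever the degrees in $H$.
The price is that we get more non-edges than the 2-subdivision prescribes (see Figure~\ref{fig:idea}).
They turn out not to change the optimum, because all the edges leaving $i$ can make the same choice between their disk and their rectangle.
Since $H$ is arbitrary, no preprocessing is needed.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[d/.style={draw,circle,minimum size=8mm,inner sep=0pt},
                    r/.style={draw,rectangle,minimum size=7mm}]
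  \node[d] (b1) at (0,0) {$B_1$};
  \node[d] (a2) at (2.2,0.7) {$A_1$};
  \node[d] (a3) at (2.2,-0.7) {$A_1$};
  \node[r] (r2) at (4.6,0.7) {$R_{12}$};
  \node[r] (r3) at (4.6,-0.7) {$R_{13}$};
  \node[d] (b2) at (6.8,0.7) {$B_2$};
  \node[d] (b3) at (6.8,-0.7) {$B_3$};
  \draw[dashed] (b1)--(a2) (a2)--(r2) (r2)--(b2) (b1)--(a3) (a3)--(r3) (r3)--(b3);
  \draw[dotted,very thick] (a2)--(r3) (a3)--(r2);
\end{tikzpicture}
\caption{The disjoint pairs of objects when $H$ has the edges $12$ and $13$. The dashed pairs form the 2-subdivision of $H$. The dotted pairs are the extra ones.}
\label{fig:idea}
\end{figure}

Several ingredients are borrowed.
The layout, with two opposite families of large disks and rectangles around the origin, comes from~\cite{BGM20}, as does the simulation of weights by stacked copies.
The counting adapts Poljak's argument, and the reduction from \tsat is a weighted form of the one in~\cite{GJ79}.
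Our contribution is the assignment of shapes above, together with coordinates that can be checked with a single estimate.

\paragraph*{Organization of the paper}

Section~\ref{sec:prelim} states the one external result that the proof uses, the general-purpose gap theorem for \tsat, and recalls the reduction to \mis.
This gap theorem is also the starting point of~\cite{BGM20}, except that we need no bound on the number of occurrences.
Section~\ref{sec:main} constructs the objects and proves the theorem.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Sets and graphs}

We write $[n]=\{1,\dots,n\}$, and $\omega(G)$ for the clique number of $G$.
A \emph{weighted graph} is a simple graph $H=(V,E)$ with a positive integer $w(v)$ on each vertex, written in unary.
The weight of an edge is defined by
\[ w(ij):=\min\{w(i),w(j)\}. \]
For a set $X$ of vertices or of edges, $w(X)$ is the total weight of $X$.
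We denote by $\alpha(H)$ the largest weight of an independent set of $H$.

\paragraph*{Geometric notations}

Disks and rectangles are closed, and a family may contain several copies of an object.
We use the Euclidean norm $\|\cdot\|$ and inner product $\ip{\cdot}{\cdot}$.
For points $p,q$ of the plane, $p\le q$ means that the inequality holds in both coordinates.
For a set $X$ of points, $-X:=\{-z \mid z\in X\}$.

\paragraph*{Approximation and complexity hypotheses}

A \emph{$c$-approximation} for \cli returns a clique of size at least $c\,\omega(G)$.
As in~\cite{BGM20}, \emph{APX-hard} means that this task is NP-hard for some constant $c<1$.

The \emph{size} of a 3-CNF formula is its number of variables plus its number of clauses.
The \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH90} can be stated as follows~\cite[Lemma~2.1]{MIT26}: there is no $\eta>0$ for which \tsat is solvable in time $2^{O(L^{1-\eta})}$ on formulas of size $L$.
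The ETH implies SH, by the Sparsification Lemma~\cite{IPZ01}, so a lower bound under SH is also one under the ETH.
The distinction matters today: refutations of the ETH were announced in October 2026, and they leave SH open (see~\cite{MIT26}).
Nothing below relies on these refutations.

\paragraph*{From \tsat to independent sets}

Let $\opt(\phi)$ be the largest number of clauses of $\phi$ that one assignment satisfies.
The following is H{\aa}stad's theorem, with the almost-linear size obtained by Moshkovitz and Raz.

\begin{theorem}[\cite{Hastad01,MR10}]\label{thm:pcp}
For every $\varepsilon>0$, a polynomial-time algorithm maps each 3-CNF formula $\psi$ of size $L$ to a 3-CNF formula $\phi$ with $m\le L^{1+o(1)}$ clauses, such that $\opt(\phi)\ge(1-\varepsilon)m$ if $\psi$ is satisfiable, and $\opt(\phi)\le(7/8+\varepsilon)m$ otherwise.
\end{theorem}

The next lemma adds weights to the classical reduction to \textsc{Vertex Cover}~\cite{GJ79}.

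\begin{lemma}\label{lem:sat}
Given a 3-CNF formula $\phi$ with $m$ clauses, one can compute in polynomial time a weighted graph $H=(V,E)$ with $w(V)=w(E)=9m$ and $\alpha(H)=3m+\opt(\phi)$.
\end{lemma}

\begin{proof}
Repeat literals so that each clause has exactly three, and discard unused variables.
For a variable $x$ with $d(x)$ occurrences, create two adjacent \emph{literal vertices} $x$ and $\neg x$, each of weight $d(x)$.
For a clause, create a triangle of \emph{occurrence vertices} of weight $1$, one for each of its literals.
Join each occurrence of a literal $\ell$ to the literal vertex opposite to $\ell$.
Since $\sum_x d(x)=3m$, the vertices weigh $6m+3m$ in total, and each of the three kinds of edges weighs $3m$ in total.

Given an assignment, take the true literal vertices and one true occurrence in each satisfied clause.
This set is independent, so $\alpha(H)\ge 3m+\opt(\phi)$.

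Conversely, let $S$ be independent.
If $S$ contains neither $x$ nor $\neg x$, insert $x$ and delete its neighbors from $S$.
At most $d(x)$ occurrence vertices are deleted, so the weight does not decrease.
We may thus assume that $S$ has exactly one literal vertex per variable.
These vertices weigh $3m$; set them to true.
The other vertices of $S$ are then true occurrences in distinct clauses, so $w(S)\le 3m+\opt(\phi)$.
\end{proof}

\section{Independent sets, unit disks and rectangles}\label{sec:main}

We first build a stock of objects that depends only on the number of vertices.
Take points $p_1,\dots,p_n$ on the lower-left quarter of a circle lying in the positive quadrant.
The disk $A_i$ is a very large disk that contains this circle and touches it at $p_i$, shrunk just enough to lose $p_i$.
The disk $B_i$ is its reflection in the origin, and $R_{ij}$ has opposite corners $p_i$ and $-p_j$.

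\begin{lemma}\label{lem:objects}
In time polynomial in $n$, one can compute unit disks $A_i,B_i$ for $i\in[n]$ and axis-parallel rectangles $R_{ij}$ for $i,j\in[n]$, with rational centers and corners, whose disjoint pairs are exactly
\[ \{B_i,A_i\},\qquad \{A_i,R_{ij}\},\qquad \{R_{ij},B_j\}\qquad\text{for } i,j\in[n]. \]
\end{lemma}

\begin{proof}
Let $s:=(n^2+1)^2$ and $u_i:=\frac{1}{i^2+1}(i^2-1,\,2i)$.
Each $u_i$ is a unit vector with non-negative coordinates, and for $i\ne k$,
\[ 1-\ip{u_i}{u_k}=\frac{2(i-k)^2}{(i^2+1)(k^2+1)}\ge\frac2s . \]
For $a\ge b>0$ this gives $\|au_k+bu_i\|^2\le(a+b)^2-4ab/s\le(a+b-b/s)^2$, where the last step uses $4a\ge2(a+b)$.
Hence
\begin{equation}\label{eq:slack}
  \|au_k+bu_i\|\le a+b-b/s \qquad\text{whenever } i\ne k \text{ and } a\ge b>0.
\end{equation}

Set $o:=(2s,2s)$, $t:=6s^2$, $r:=t+s-1$, and
\[ p_i:=o-su_i,\qquad c_i:=o+tu_i . \]
Both coordinates of $p_i$ are positive.
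Let $A_i$ be the disk with center $c_i$ and radius $r$, and let
\[ B_i:=-A_i,\qquad R_{ij}:=\{z\mid -p_j\le z\le p_i\}. \]
The map $z\mapsto-z$ exchanges $A_i$ with $B_i$, and $R_{ij}$ with $R_{ji}$.

\emph{The listed pairs are disjoint.}
Every $z\in A_i$ satisfies
\begin{equation}\label{eq:halfplane}
  \ip{u_i}{z}\ge\ip{u_i}{c_i}-r=\ip{u_i}{p_i}+1 .
\end{equation}
The right-hand side is positive, so $A_i$ misses $-A_i=B_i$.
Every $z\in R_{ij}$ satisfies $z\le p_i$, hence $\ip{u_i}{z}\le\ip{u_i}{p_i}$, so $A_i$ misses $R_{ij}$.
By symmetry, $B_j$ misses $R_{ij}$.

\emph{All other pairs intersect.}
All the rectangles contain the origin, all the $A_i$ contain $o$, and all the $B_i$ contain $-o$.
For $k\ne i$, two applications of~\eqref{eq:slack} give
\begin{align*}
  \|c_k-p_i\|&=\|tu_k+su_i\|\le t+s-1=r,\\
  \|c_k+c_i\|&\le 2\|o\|+\|tu_k+tu_i\|\le 6s+2t-t/s=2t\le 2r .
\end{align*}
By the first line, $A_k$ contains the corner $p_i$ of $R_{ij}$.
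By symmetry, $B_k$ meets $R_{ij}$ whenever $k\ne j$.
By the second line, $A_k$ meets $B_i$, whose center is $-c_i$.

Finally, scale everything by $1/r$.
The disks become unit disks, and all coordinates are ratios of integers with $O(\log n)$ bits.
\end{proof}

We now pick objects from this stock as in Figure~\ref{fig:idea}.

\begin{lemma}\label{lem:clique}
Given a weighted graph $H=(V,E)$, one can compute in polynomial time a family of $w(V)+2w(E)$ unit disks and axis-parallel rectangles whose intersection graph $G$ satisfies
\[ \omega(G)=\alpha(H)+w(E). \]
\end{lemma}

\begin{proof}
Let $V=[n]$, and write each edge as $ij$ with $i<j$.
Each vertex $i$ \emph{owns} $w(i)$ copies of $B_i$.
Each edge $ij$ owns $w(ij)$ copies of $A_i$ and $w(ij)$ copies of $R_{ij}$.
The family consists of all these copies, each with a single owner.

Let $S$ be an independent set of $H$.
Select the disks owned by the vertices of $S$.
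From each edge $ij$, select its rectangles if $i\in S$, and its disks otherwise.
A selected $B_i$ has $i\in S$, a selected $A_i$ has $i\notin S$, and a selected $R_{ij}$ has $i\in S$ and therefore $j\notin S$.
So no disjoint pair of Lemma~\ref{lem:objects} is selected, and we have a clique of size $w(S)+w(E)$.

Conversely, let $C$ be a clique of $G$.
Let $S$ be the set of vertices owning an object of $C$, and let $F$ be the set of edges with both ends in $S$.
An edge $ij$ owns at most $w(ij)$ objects of $C$, since $A_i$ misses $R_{ij}$.
If $ij\in F$ it owns none, since $A_i$ misses $B_i$ and $R_{ij}$ misses $B_j$.
Thus
\[ |C|\le w(S)-w(F)+w(E). \]
For each edge of $F$, delete from $S$ an endpoint of minimum weight.
What remains is independent and weighs at least $w(S)-w(F)$.
Hence $|C|\le\alpha(H)+w(E)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $103/104<c\le1$.
In intersection graphs $G$ of unit disks and axis-parallel rectangles, $c$-approximating \cli is NP-hard; in particular the problem is NP-hard and APX-hard.
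Moreover, for every $\delta>0$, no $c$-approximation runs in time $2^{|V(G)|^{1-\delta}}$, unless SH (and hence the ETH) fails.
Both statements hold even if the objects are given with the graph.
\end{theorem}

\begin{proof}
Since $13c>12+7/8$, we can fix $\varepsilon>0$ with $c(13-\varepsilon)>12+7/8+\varepsilon$.
Given a 3-CNF formula $\psi$ of size $L$, apply Theorem~\ref{thm:pcp}, Lemma~\ref{lem:sat}, and Lemma~\ref{lem:clique} in turn.
In polynomial time we obtain a family of objects whose intersection graph satisfies
\[ |V(G)|=27m\le L^{1+o(1)}\qquad\text{and}\qquad \omega(G)=12m+\opt(\phi). \]
If $\psi$ is satisfiable, a $c$-approximation returns a clique of size at least $c(13-\varepsilon)m$.
Otherwise every clique has size at most $(12+7/8+\varepsilon)m$, which is smaller.
So a $c$-approximation decides whether $\psi$ is satisfiable, and this proves NP-hardness.
If it runs in time $2^{|V(G)|^{1-\delta}}$, where we may assume $\delta<1$, then \tsat is solved in time $2^{O(L^{1-\delta/2})}$, and SH fails.
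\end{proof}

The ratio excluded in subexponential time in~\cite{BGM20} is $1-(1-\gamma)/153$, where $\gamma=1-9/(60000B^2)$ and $B\ge1$ is an occurrence bound.
It equals $1-1/(1020000B^2)$, which exceeds $103/104$ for every such $B$.
Theorem~\ref{thm:main} therefore contains their theorem.

Two variants noted in~\cite{BGM20} follow as well.
First, the disks can be replaced by half-planes: enlarge $A_i$ to the half-plane~\eqref{eq:halfplane}, and $B_i$ to its reflection.
No intersection is lost, and the proof of disjointness used only~\eqref{eq:halfplane}.
Second, the rectangles can be made arbitrarily close to equal squares.
For any integer $K\ge2$, the proof of Lemma~\ref{lem:objects} works with $o=(Ks,Ks)$ and $t=3Ks^2$, because $2\|o\|\le t/s$ still holds.
Before scaling, all the side lengths then lie between $2(K-1)s$ and $2Ks$.

\begin{thebibliography}{99}

\bibitem{Bonamy21}
M.~Bonamy, \'E.~Bonnet, N.~Bousquet, P.~Charbit, P.~Giannopoulos, E.~J. Kim, P.~Rz\c{a}\.zewski, F.~Sikora, and S.~Thomass\'e.
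EPTAS and subexponential algorithm for Maximum Clique on disk and unit ball graphs.
\emph{J. ACM}, 68(2), 2021.

\bibitem{BGM20}
\'E.~Bonnet, N.~Grelier, and T.~Miltzow.
Maximum Clique in disk-like intersection graphs.
In \emph{FSTTCS 2020}. arXiv:2003.02583.

\bibitem{Chlebik06}
M.~Chleb\'{\i}k and J.~Chleb\'{\i}kov\'a.
Complexity of approximating bounded variants of optimization problems.
\emph{Theoret. Comput. Sci.}, 354, 2006.

\bibitem{Clark90}
B.~N. Clark, C.~J. Colbourn, and D.~S. Johnson.
Unit disk graphs.
\emph{Discrete Math.}, 86, 1990.

\bibitem{EKM23}
J.~Espenant, J.~M. Keil, and D.~Mondal.
Finding a maximum clique in a disk graph.
In \emph{SoCG 2023}. arXiv:2303.07645.

\bibitem{Fleischner10}
H.~Fleischner, G.~Sabidussi, and V.~I. Sarvanov.
Maximum independent sets in 3- and 4-regular Hamiltonian graphs.
\emph{Discrete Math.}, 310, 2010.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
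\emph{Computers and Intractability}, Chapter~3.
W.~H. Freeman, 1979.

\bibitem{Hastad01}
J.~H{\aa}stad.
Some optimal inapproximability results.
\emph{J. ACM}, 48(4), 2001.

\bibitem{Imai83}
H.~Imai and T.~Asano.
Finding the connected components and a maximum clique of an intersection graph of rectangles in the plane.
\emph{J. Algorithms}, 4, 1983.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. System Sci.}, 63, 2001.

\bibitem{MIT26}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{MR10}
D.~Moshkovitz and R.~Raz.
Two-query PCP with subconstant error.
\emph{J. ACM}, 57(5), 2010.

\bibitem{Poljak74}
S.~Poljak.
A note on stable sets and colorings of graphs.
\emph{Comment. Math. Univ. Carolinae}, 15, 1974.

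\bibitem{SH90}
R.~E. Stearns and H.~B. Hunt~III.
Power indices and easier hard problems.
\emph{Math. Systems Theory}, 23, 1990.

\end{thebibliography}
\end{document}
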